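\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\dist}{dist}

\title[Approximate Eigenfunctions and $\mathcal{R}$-limits]{Maxima of Approximate Eigenfunctions and $\mathcal{R}$-limits on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of a theorem of Beckus and Eliaz on Schr\"odinger operators $H$ on graphs of bounded degree. If the graph grows sub-exponentially, then at every energy in the essential spectrum some $\mathcal{R}$-limit of $H$ has a bounded generalized eigenfunction, and under uniform sub-exponential growth this property characterizes the essential spectrum. The proof rests on maximizing one explicit function. A second, independent argument shows that the first statement requires no growth assumption.
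\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $G$ be an infinite, connected graph of bounded degree and let $W$ be a bounded real function on its vertex set $V(G)$. We are concerned with the Schr\"odinger operator on $\ell^2(G)$ given by
\begin{equation}\label{eq:H}
(H\psi)(v):=\sum_{u\sim v}\big(\psi(u)-\psi(v)\big)+W(v)\psi(v).
\end{equation}

\medskip

The local limits of $H$ along sequences of vertices going to infinity are called $\Rl$-limits, and they form a set $\Rl(H)$. They were introduced by Breuer, Denisov and Eliaz \cite{BDE18} as a substitute for the right limits known on $\N$ and $\mathbb{Z}^n$ \cite{LS06}. In one dimension, the essential spectrum consists of the energies at which some right limit has a bounded generalized eigenfunction \cite{CWL11,Sim11}. Beckus and Eliaz \cite{BE21} carried this over to graphs. Writing $\sigma_\infty(H')$ for the set of energies at which $H'$ has such an eigenfunction, they proved
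\begin{equation}\label{eq:incl}
\sess(H)\subseteq\bigcup_{H'\in\Rl(H)}\sigma_\infty(H')
\end{equation}
for graphs of sub-exponential growth, with equality if the growth bound is uniform, see Theorem~\ref{thm:incl} and Theorem~\ref{thm:equal}. Their proof starts from an expansion in generalized eigenfunctions \cite{LT16}. It distinguishes several cases according to the growth or decay of these functions on annuli, and it involves limits of $\Rl$-limits as well as the closedness of the union in \eqref{eq:incl}.

\medskip

The proof presented here uses none of these steps. Given $\lambda\in\sess(H)$ and $\varepsilon>0$, let $P$ be the spectral projection of $H$ for the interval of length $\varepsilon$ centred at $\lambda$. For a suitable vertex $x$, we maximize
\[
(1+\varepsilon)^{-\dist(x,u)}\,\varepsilon^{-k}\,\big|\big((H-\lambda)^kP\delta_x\big)(u)\big|
\]
jointly in the power $k$ and the vertex $u$. This directly yields an approximate eigenfunction in the supremum norm whose maximum is far from the root. One passage to the limit then gives \eqref{eq:incl}. With a somewhat longer argument based on the Green function, we also show that \eqref{eq:incl} holds without any condition on the growth, see Theorem~\ref{thm:nogrowth}.

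\medskip

These questions belong to the theory of limit operators, for which we refer to Rabinovich--Roch--Silbermann \cite{RRS04} and Chandler-Wilde--Lindner \cite{CWL08,CWL11}. On spaces with Property~A, the essential spectrum is the union of the $\ell^2$-spectra of the limit operators \cite{HS20,SW17}. A recent account of the results of \cite{BE21} is contained in \cite[Section~6.2]{Bec26}.

\medskip

Several ingredients below are known, and their proofs are included to keep the text self-contained. Passing to a limit around the points where approximate solutions are largest is a standard device in the study of Favard's condition, see \cite{CWL08,CWL11,Sei15} and also \cite[Theorem~7.2.1]{Sim11}. Our Lemma~\ref{lem:limit} is the form of it found in \cite[Lemma~4.5 and Proposition~4.6]{BE21}. Testing spectral projections against a square summable weight is also the idea behind eigenfunction expansions \cite{LT16}. The equality is deduced from \eqref{eq:incl} by the same chain of inclusions as in \cite{BE21}, whose other two links are a Shnol-type theorem \cite{HK11,Shn57} and \cite[Theorem~2]{BDE18}. Finally, the proof of Theorem~\ref{thm:nogrowth} combines a geometric resolvent identity with Schur's test. It is related to the fact that the $\ell^2$-spectrum of a graph Laplacian with counting measure lies in its $\ell^p$-spectrum regardless of the growth \cite{BHK13}.

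\subsection{Organisation}
Section~\ref{sec:Main} contains the definitions and statements. Theorem~\ref{thm:incl} is proven in Section~\ref{sec:Constr} and Theorem~\ref{thm:equal} in Section~\ref{sec:Equal}. The growth assumption is removed in Section~\ref{sec:NoGrowth}, which is not needed for the other two theorems.

\section{Setting and main results}
\label{sec:Main}

All graphs are undirected and have neither loops nor multiple edges. A graph is {\em $d$-bounded} if each vertex has at most $d$ neighbours. From now on, $G$ is an infinite, connected, $d$-bounded graph with a root $v_0$, and $H$ is an operator of the form \eqref{eq:H}. The graph distance is denoted by $\dist$ and we set $|v|:=\dist(v_0,v)$. The ball $B_r(v):=\{u\,:\,\dist(u,v)\leq r\}$ is also regarded as an induced subgraph. Its cardinality satisfies $r<\sharp B_r(v)\leq(d+1)^r$ for $r\in\N$.

\medskip

It is convenient to write
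\[
H=A+b,\qquad (A\psi)(v):=\sum_{u\sim v}\psi(u),\qquad b(v):=W(v)-\deg(v).
\]
The adjacency operator $A$ has norm at most $d$ on $\ell^2(G)$ and on $\ell^\infty(G)$, and its matrix entries are denoted by $A(u,v)$. These formulas make sense for every $\psi:V(G)\to\C$. We let $\sigma_\infty(H)$ be the set of $\lambda\in\C$ for which $H\varphi=\lambda\varphi$ has a solution $0\neq\varphi\in\ell^\infty(G)$, called a {\em bounded generalized eigenfunction}.

\medskip

The spectrum $\sigma(H)$ and the essential spectrum $\sess(H)$ refer to the bounded self-adjoint operator on $\ell^2(G)$. Besides the spectral theorem, only the following textbook facts are used, see \cite[Section~VII.3]{RS80} and \cite[Section~6.4]{Tes14}.
\begin{itemize}
\item[(S1)] If $\lambda\in\sess(H)$, then the spectral projection of $H$ for any open interval containing $\lambda$ has infinite rank.
\item[(S2)] (Weyl's criterion) We have $\lambda\in\sigma(H)$ if and only if $\|(H-\lambda)\psi_n\|_2\to0$ for a sequence of unit vectors $\psi_n$, and $\lambda\in\sess(H)$ if and only if this sequence can be chosen to converge weakly to zero.
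\end{itemize}

\begin{definition}
The rooted graph $(G,v_0)$ has {\em sub-exponential growth} if $\sup_{r\in\N}\gamma^{-r}\,\sharp B_r(v_0)<\infty$ for all $\gamma>1$. The graph has {\em uniform sub-exponential growth} if $\sup_{v\in V(G)}\sup_{r\in\N}\gamma^{-r}\,\sharp B_r(v)<\infty$ for all $\gamma>1$.
\end{definition}

\begin{definition}
\label{def:Rlimit}
A Schr\"odinger operator $H'=A'+b'$ on a connected rooted graph $(G',v_0')$ is an {\em $\Rl$-limit of $H$} if there are vertices $v_n\in V(G)$ with $|v_n|\nearrow\infty$ and maps $f_n:V(G)\to V(G')$ with the following properties for every $r\in\N$.
\begin{itemize}
\item[(C1)] Each $f_n$ restricts to a map $f_{n,r}:B_r(v_n)\to B_r(v_0')$, which is a graph isomorphism if $n$ is large enough.
\item[(C2)] For all $u\in B_r(v_0')$, we have $b\big(f_{n,r}^{-1}(u)\big)\to b'(u)$ as $n\to\infty$.
\end{itemize}
\end{definition}

This is the notion of \cite[Definitions~4.1 and~4.2]{BE21}. Indeed, the coherent families used there are the restrictions of a single map. Moreover, under (C1) the matrices of $H$ and $H'$ on the two balls differ only on the diagonal, so that (C2) is the norm convergence of these matrices. By (C1), the graph $G'$ is again infinite and $d$-bounded.

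\medskip

With these notions, the results of Beckus and Eliaz read as follows.

\begin{theorem}[{\cite[Theorem~2.2]{BE21}}]
\label{thm:incl}
If $(G,v_0)$ has sub-exponential growth, then
\[
\sess(H)\subseteq\bigcup_{H'\in\Rl(H)}\sigma_\infty(H').
\]
\end{theorem}

The inclusion may be strict \cite[Proposition~2.3]{BE21}. A uniform growth bound excludes this.

\begin{theorem}[{\cite[Theorem~2.4]{BE21}}]
\label{thm:equal}
If $G$ has uniform sub-exponential growth, then
\[
\sess(H)=\bigcup_{H'\in\Rl(H)}\sigma(H')=\bigcup_{H'\in\Rl(H)}\sigma_\infty(H').
\]
\end{theorem}

It is observed in \cite{BE21} that the adjacency operator of a regular tree satisfies \eqref{eq:incl} in spite of the exponential growth. This is an instance of the following statement, which to our knowledge is new.

\begin{theorem}
\label{thm:nogrowth}
The inclusion \eqref{eq:incl} holds for every operator of the form \eqref{eq:H} on every infinite, connected, $d$-bounded graph.
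\end{theorem}

Here $\sigma_\infty(H')$ cannot be replaced by $\sigma(H')$, as is shown by the example in \cite[Theorem~3]{BDE18}.

\section{Constructing bounded generalized eigenfunctions}
\label{sec:Constr}

In this section we prove Theorem~\ref{thm:incl}. The first part reduces it to finding approximate eigenfunctions in the supremum norm, the second part records two properties of exponential weights, and the last part contains the construction.

\subsection{Passing to an \texorpdfstring{$\Rl$}{R}-limit}

\begin{lemma}
\label{lem:limit}
Let $\lambda\in\C$, and suppose that $\varphi_n\in\ell^\infty(G)$ and $v_n\in V(G)$ satisfy
\[
\varphi_n(v_n)=1=\|\varphi_n\|_\infty,\qquad |v_n|\to\infty,\qquad \|(H-\lambda)\varphi_n\|_\infty\to0.
\]
Then $\lambda\in\sigma_\infty(H')$ for some $H'\in\Rl(H)$.
\end{lemma}

\begin{proof}
List the vertices of $G$ in order of non-decreasing distance from $v_n$. This gives a bijection $\eta_n:\N\to V(G)$ with $\eta_n(1)=v_n$. For fixed $r,i,j\in\N$, the four sequences
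\[
\sharp B_r(v_n),\qquad A\big(\eta_n(i),\eta_n(j)\big),\qquad b\big(\eta_n(i)\big),\qquad \varphi_n\big(\eta_n(i)\big)
\]
are bounded in $n$. Along a diagonal subsequence, $|v_n|$ increases and all of them converge, say to $m_r$, $A'(i,j)$, $b'(i)$ and $\varphi'(i)$. The first two are integer valued and hence eventually constant.

\medskip

Let $G'$ be the graph on $\N$ with adjacency matrix $A'$ and root $v_0':=1$, and set $H':=A'+b'$. For fixed $r$ and large $n$, the map $\eta_n$ is an isomorphism from the subgraph induced on $I_r:=\{1,\ldots,m_r\}$ onto $B_r(v_n)$. Pulling back shortest paths from $v_n$ shows $I_r\subseteq B_r(v_0')$. The opposite inclusion holds since $\eta_n$ eventually maps any given finite path in $G'$ to a path in $G$. As $m_r>r$, the balls $B_r(v_0')=I_r$ exhaust $G'$, so $G'$ is connected and $d$-bounded. After passing to a further subsequence, $\eta_n:B_r(v_0')\to B_r(v_n)$ is an isomorphism whenever $r\leq n$. Set $f_n:=\eta_n^{-1}$ on $B_n(v_n)$ and $f_n:=v_0'$ elsewhere. Then (C1) and (C2) hold, namely $H'\in\Rl(H)$.

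\medskip

Clearly $\varphi'(v_0')=1=\|\varphi'\|_\infty$. For fixed $i$ and large $n$, the map $\eta_n$ sends the neighbours of $i$ bijectively to those of $\eta_n(i)$. Thus,
\[
\big((H'-\lambda)\varphi'\big)(i)=\lim_{n\to\infty}\big((H-\lambda)\varphi_n\big)\big(\eta_n(i)\big)=0.\qedhere
\]
\end{proof}

\subsection{Exponential weights}

For $z\in\C$ and functions $\omega,\psi:V(G)\to\C$, the definition of $H$ gives the product rule
\begin{equation}\label{eq:product}
\big((H-z)(\omega\psi)\big)(v)=\omega(v)\big((H-z)\psi\big)(v)+\sum_{u\sim v}\big(\omega(u)-\omega(v)\big)\psi(u).
\end{equation}

\begin{lemma}
\label{lem:weight}
Let $\varepsilon>0$, $\gamma:=1+\varepsilon$ and $\omega_x(u):=\gamma^{-\dist(x,u)}$ for $x,u\in V(G)$.
\begin{itemize}
\item[(a)] For all $\lambda\in\C$ and $\psi:V(G)\to\C$, we have pointwise
\[
|(H-\lambda)(\omega_x\psi)|\leq\omega_x\,|(H-\lambda)\psi|+\varepsilon A|\omega_x\psi|.
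\]
\item[(b)] If $(G,v_0)$ has sub-exponential growth, then $\omega_{v_0}\in\ell^2(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u\sim v$, then $|\omega_x(u)-\omega_x(v)|\leq\varepsilon\,\omega_x(u)$, and so (a) follows from \eqref{eq:product}. In (b), there is a $C>0$ with $\sharp B_r(v_0)\leq C\gamma^r$ for all $r\geq 0$. Hence $\|\omega_{v_0}\|_2^2\leq\sum_{r\geq0}C\gamma^r\gamma^{-2r}<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:incl}}

\begin{proof}[Proof of Theorem~\ref{thm:incl}]
Let $\lambda\in\sess(H)$ and $n\in\N$. Set $\varepsilon:=1/n$ and $\gamma:=1+\varepsilon$, and let $P$ be the spectral projection of $H$ for the interval $(\lambda-\frac\varepsilon2,\lambda+\frac\varepsilon2)$. By (S1) and Lemma~\ref{lem:weight}~(b),
\[
\sum_{x\in V(G)}\|P\delta_x\|_2^2=\operatorname{tr}P=\infty
\qquad\text{and}\qquad
\sum_{x\in V(G)}\gamma^{-2|x|}<\infty.
\]
Hence there is a vertex $x$ with $\|P\delta_x\|_2>\gamma^{n-|x|}$. Define
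\[
\psi_k:=\varepsilon^{-k}(H-\lambda)^k\frac{P\delta_x}{\|P\delta_x\|_2},\qquad k=0,1,2,\ldots
\]
Then $\psi_0(x)=\|P\delta_x\|_2$, and $\|\psi_k\|_2\leq2^{-k}$ by the spectral theorem. The function $(k,u)\mapsto\omega_x(u)|\psi_k(u)|$ is therefore square summable, so it attains its maximum $M>0$ at some pair $(m,v_n)$.

\medskip

Comparison with the pair $(0,x)$, together with $|\psi_m(v_n)|\leq1$, gives
\[
\gamma^{n-|x|}<\psi_0(x)\leq M\leq\gamma^{-\dist(x,v_n)}\leq\gamma^{|v_n|-|x|}.
\]
Thus $|v_n|>n$. Since $(H-\lambda)\psi_m=\varepsilon\psi_{m+1}$, Lemma~\ref{lem:weight}~(a) and the maximality of $M$ give
\[
|(H-\lambda)(\omega_x\psi_m)|\leq\varepsilon\,\omega_x|\psi_{m+1}|+\varepsilon A|\omega_x\psi_m|\leq(d+1)\,\varepsilon M.
\]
Dividing $\omega_x\psi_m$ by its value at $v_n$, we obtain a function $\varphi_n$ with $\varphi_n(v_n)=1=\|\varphi_n\|_\infty$ and $\|(H-\lambda)\varphi_n\|_\infty\leq(d+1)/n$. Lemma~\ref{lem:limit} finishes the proof.
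\end{proof}

\section{Proof of Theorem~\ref{thm:equal}}
\label{sec:Equal}

In view of Theorem~\ref{thm:incl}, it remains to show
\[
\sigma_\infty(H')\subseteq\sigma(H')\subseteq\sess(H)
\]
for every $\Rl$-limit $H'$ of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $H'$, $(G',v_0')$, $v_n$ and $f_n$ be as in Definition~\ref{def:Rlimit}. Each ball $B_r(v_0')$ has the cardinality of a ball of radius $r$ in $G$. Since the growth bound on $G$ is uniform, $(G',v_0')$ has sub-exponential growth. Suppose $H'\varphi=\lambda\varphi$ with $0\neq\varphi\in\ell^\infty(G')$, and let $\varepsilon>0$. Lemma~\ref{lem:weight}, applied on $G'$, shows that $\psi:=\omega_{v_0'}\varphi$ is a non-zero element of $\ell^2(G')$ with
\[
\|(H'-\lambda)\psi\|_2\leq\varepsilon\,\big\|A'|\psi|\big\|_2\leq\varepsilon d\,\|\psi\|_2.
\]
As $\varepsilon$ is arbitrary, $\lambda\in\sigma(H')$.

\medskip

Now let $\lambda\in\sigma(H')$ and $\varepsilon>0$. By (S2) and the density of finitely supported functions, there are an $r\in\N$ and a unit vector $\psi$ supported in $B_r(v_0')$ with $\|(H'-\lambda)\psi\|_2<\varepsilon$. Set $\psi_n:=\psi\circ f_n$ on $B_r(v_n)$ and $\psi_n:=0$ elsewhere. By (C1) and (C2) for the radii $r$ and $r+1$, the $\psi_n$ are eventually unit vectors and
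\[
\lim_{n\to\infty}\|(H-\lambda)\psi_n\|_2=\|(H'-\lambda)\psi\|_2<\varepsilon.
\]
Moreover, $\psi_n$ vanishes on $B_{1/\varepsilon}(v_0)$ for large $n$. Selecting one such vector for each $\varepsilon=1,\frac12,\frac13,\ldots$ yields a sequence as in (S2) that converges weakly to zero. Hence $\lambda\in\sess(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nogrowth}}
\label{sec:NoGrowth}

We construct the functions required in Lemma~\ref{lem:limit} once more, this time without a summable weight. Fix $\lambda\in\sess(H)$ and $n\in\N$, and set
\[
z:=\lambda+\frac{\mathrm{i}}{n},\qquad
g(x,y):=\big((H-z)^{-1}\delta_y\big)(x),\qquad
S(x):=\sum_{y\in B_n(x)}|g(x,y)|.
\]
Since the matrix of $H$ is real and symmetric, $g(x,y)=g(y,x)$ holds. In particular, $g(x,\cdot)\in\ell^2(G)$. The function $S$ is bounded by $n(d+1)^n$.

\begin{lemma}
\label{lem:Green}
We have $\limsup_{|x|\to\infty}S(x)\geq n/(d+2)$.
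\end{lemma}

\begin{proof}
Let $N\in\N$ and $\mu:=\sup_{|x|\geq N}S(x)$. A weakly null sequence tends to zero on the finite set $B_N(v_0)$. Thus (S2) provides, after truncating and normalizing, a unit vector $\psi$ that vanishes on $B_N(v_0)$ and satisfies $\|(H-\lambda)\psi\|_2\leq1/n$. The function
\[
h:=|(H-z)\psi|+\tfrac1n A|\psi|
\]
then vanishes on $B_{N-1}(v_0)$, and $\|h\|_2\leq(d+2)/n$.

\medskip

For a vertex $x$, consider the cut-off $\theta:=\max\{0,1-\frac1n\dist(x,\cdot)\}$. The function $(H-z)(\theta\psi)$ is supported in $B_n(x)$, and its modulus is at most $h$ by \eqref{eq:product}. Applying $(H-z)^{-1}$, evaluating at $x$ and using the Cauchy--Schwarz inequality, we get
\[
|\psi(x)|^2\leq\bigg(\sum_{y\in B_n(x)}|g(x,y)|\,h(y)\bigg)^2\leq S(x)\sum_{y\in B_n(x)}|g(x,y)|\,h(y)^2.
\]
Summation over $|x|\geq N$ and the symmetry of $g$ lead to
\[
1\leq\mu\sum_{y\in V(G)}S(y)\,h(y)^2\leq\mu^2\|h\|_2^2.
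\]
Hence $\mu\geq n/(d+2)$ for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogrowth}]
For each vertex $x$, choose a function $s_x$ supported in $B_n(x)$ such that $|s_x|\leq1$ and $g(x,y)s_x(y)=|g(x,y)|$ for $y\in B_n(x)$. Then $\xi_x:=(H-z)^{-1}s_x\in\ell^2(G)$ satisfies
\[
\xi_x(x)=S(x)\qquad\text{and}\qquad(H-\lambda)\xi_x=s_x+\tfrac{\mathrm{i}}{n}\,\xi_x.
\]
For a fixed vertex $u$, we have
\[
|\xi_x(u)|\leq(d+1)^n\max_{y\in B_n(x)}|g(u,y)|\longrightarrow0\qquad\text{as }|x|\to\infty,
\]
because $g(u,\cdot)\in\ell^2(G)$. Together with Lemma~\ref{lem:Green}, this gives a vertex $x$ with
\[
\max_{u\in B_n(v_0)}|\xi_x(u)|<\frac{n}{d+3}<\xi_x(x).
\]
Being square summable, $|\xi_x|$ attains its maximum at some vertex $v_n$, and the last inequalities force $|v_n|>n$. The function $\varphi_n:=\xi_x/\xi_x(v_n)$ satisfies $\varphi_n(v_n)=1=\|\varphi_n\|_\infty$ and
\[
\|(H-\lambda)\varphi_n\|_\infty\leq\frac{1}{|\xi_x(v_n)|}+\frac1n\leq\frac{d+4}{n}.
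\]
Since $n\in\N$ was arbitrary, Lemma~\ref{lem:limit} applies.
\end{proof}

\end{document}
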